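\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Sharp bounds for metastable distributions of Markov chains with arbitrary transition rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the metastable distributions of Markov chains whose transition rates and number of states $N$ depend on a parameter in an arbitrary way. Spanning forests define times $T_1 \geq ... \geq T_{N-1}$ and stochastic matrices $\Pi_1,...,\Pi_N$. We show, with an explicit error bound, that the transition matrix at time $t$ is close to $\Pi_k$ when $N T_k \ll t \ll T_{k-1}$. At all times, including the critical ones, a relative error $\delta$ in the rates changes the transition matrix by at most $70 N^{3/2}\delta$. The factors $N$ and $N^{3/2}$ are of the optimal order. For fixed $N$, we replace complete asymptotic regularity by a condition that is both necessary and sufficient.
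\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J27, 60J28, 47D07, 05C05.}

\section{Introduction.} \label{intro}

Let $X^\varepsilon_t$ be a continuous-time Markov chain on $S = \{1,...,N\}$ whose transition rates $q_{ij}(\varepsilon)$, $i \neq j$, depend on a small parameter $\varepsilon$. The number of states may depend on $\varepsilon$ as well. We will study the distribution of $X^\varepsilon_{t(\varepsilon)}$ as $\varepsilon \downarrow 0$. If the rates have different orders of magnitude, this distribution typically stays nearly constant over long ranges of time and changes near certain critical times. Its limits, which depend on the initial state and on the time scale $t(\varepsilon)$, are called metastable distributions.

The problem comes from the theory of randomly perturbed dynamical systems, where the states represent attractors and the rates are exponentially small. Generic systems of this kind are described by the hierarchy of cycles (\cite{F}, \cite{FW}). Freidlin and Koralov \cite{FK} considered general rates under the assumption of {\it complete asymptotic regularity}: the ratio of any two products of equally many rates has a limit in $[0,\infty]$. For fixed $N$, they constructed a hierarchy of Markov chains and proved (Theorem 4.2 of \cite{FK}) that the limiting distribution exists if $t(\varepsilon)$ is much larger or much smaller than each of the inverse transition rates in the hierarchy. Related recursive constructions are due to Landim and Xu \cite{LX} and to Betz and Le Roux \cite{BL}. Under the same regularity assumption, Bertini, Gabrielli, and Landim \cite{BGL} found the limits at the critical time scales as well. An extension to semi-Markov processes was given in \cite{KI}.

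These limit theorems concern a fixed number of states and do not provide a rate of convergence. Growing state spaces are covered by the resolvent approach of Landim, Marcondes, and Seo \cite{LMS}, which characterizes the convergence of the motion between prescribed wells to a Markov chain. For reversible chains, a non-asymptotic approach based on random forests and intertwining was developed by Avena, Castell, Gaudilli\`ere, and M\'elot \cite{ACGM} (see also \cite{AG}).

In this paper, we replace the limit theorem of \cite{FK} by an inequality that holds for every chain. It requires neither regularity nor reversibility, and no wells need to be specified. The rates define, by closed formulas, times $\infty = T_0 > T_1 \geq ... \geq T_{N-1} > T_N = 0$ and stochastic matrices $\Pi_1,...,\Pi_N$. We prove that the transition matrix $P_t$ satisfies
\[
\|P_t - \Pi_k\| \leq \frac{3t}{T_{k-1}} + 6 \exp\Big(-\frac{t}{50 N T_k}\Big),
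\]
where the norm is the largest $\ell^1$-norm of a row. Two further inequalities hold at all times, critical or not. One shows that $P_t$ is determined, with a loss of order $N^2$ in accuracy, by an explicit convex combination of the matrices $\Pi_k$. The other shows that, in order to know $P_t$ up to $o(1)$ simultaneously for all $t$, it is enough to know the rates up to a relative error $o(N^{-3/2})$. None of the three powers $N$, $N^2$, $N^{3/2}$ can be lowered.

For fixed $N$, we then determine exactly which families have limiting distributions both between and at a finite number of critical time scales. It should be noted that, for fixed $N$, qualitative information about irregular families can also be extracted from \cite{FK} and \cite{BGL} by passing to subsequences. Such an argument gives no error bounds and does not apply when $N \rightarrow \infty$.

Several ingredients come from earlier work. The forests we use are the $W$-graphs of \cite{FW}, and the times $T_k$ appear, on the logarithmic scale, in Wentzell's formula for the eigenvalues \cite{W}. The matrices $\Pi_k$ and the algebraic relations between them are taken from Chebotarev and Agaev \cite{CA}. Our main analytic tool is the bound $\|dP_t/dt\| \leq 18N/t$. Its proof was suggested by the method of invariant polygons, with which Dmitriev and Dynkin \cite{DD} studied the eigenvalues of stochastic matrices. For $k = 1$, our inequality is a mixing time estimate; a different estimate involving $N$, in terms of the spectral gap, can be found in \cite{J}. The stability of the invariant distribution under relative perturbations of the rates, with a constant of order $N$, is due to O'Cinneide \cite{OC}. The perturbation bounds for $P_t$ known to us involve either the speed of convergence to equilibrium \cite{M} or a condition number depending on the rates and on $t$ \cite{XY}.

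Section~\ref{forests} contains the definitions and the known facts about forests. In Section~\ref{estimates}, we obtain estimates in which the chain enters only through the number of its states. The results on metastable distributions are stated and proved in Section~\ref{meta}, and their optimality is shown in Section~\ref{opt}. Section~\ref{gene} contains a comparison with \cite{FK} and some extensions, including the case of discrete time.

\section{Spanning forests and critical times.} \label{forests}

\subsection{Definitions.}

We omit $\varepsilon$ from the notation unless a limit is being taken. The chains are assumed to be irreducible, with $N \geq 2$ (see Section~\ref{gene} for the reducible case); individual rates may vanish. Let $Q$ be the generator, $(Qf)(i) = \sum_{j \neq i} q_{ij}(f(j) - f(i))$, and let
\begin{equation} \label{defk}
P_t = e^{tQ},~~~~~K_t = (I - tQ)^{-1} = \int_0^\infty e^{-c} P_{ct}\, dc.
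\end{equation}
We use the norm $\|f\| = \max_i |f(i)|$ for functions and the corresponding norm $\|A\| = \max_i \sum_j |A(i,j)|$ for matrices. The matrices $P_t$ and $K_t$ are stochastic. Since $tQK_t = K_t - I$,
\begin{equation} \label{qk}
\|QK_t\| \leq 2/t.
\end{equation}
A time scale is a positive function of $\varepsilon$, and $s(\varepsilon) \ll t(\varepsilon)$ means that $s(\varepsilon)/t(\varepsilon) \rightarrow 0$ as $\varepsilon \downarrow 0$. The imaginary unit is denoted by $\ii$.

A {\it forest} is a set of arrows $i \rightarrow j$, $i \neq j$, that has no cycles and has at most one arrow leaving each state. The states with no outgoing arrows are its {\it roots}. The weight of a forest is the product of $q_{ij}$ over its arrows. Let $F_k > 0$, $1 \leq k \leq N$, be the total weight of the forests with $k$ roots. Let $F_k(i,j)$ be the total weight of those among them in which the path from $i$ ends at the root $j$ (for $i = j$, this means that $i$ is a root). Define
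\[
\Pi_k(i,j) = \frac{F_k(i,j)}{F_k},~~1 \leq k \leq N;~~~~~T_k = \frac{F_{k+1}}{F_k},~~1 \leq k \leq N-1,
\]
and put $T_0 = \infty$, $T_N = 0$. The matrices $\Pi_k$ are stochastic, $\Pi_N = I$, and each row of $\Pi_1$ is the invariant distribution. We will also need the weights
\begin{equation} \label{weights}
w_k(t) = \frac{F_k t^{-k}}{\sum_{l=1}^N F_l t^{-l}},~~~~{\rm for~which}~~~~\frac{w_{k+1}(t)}{w_k(t)} = \frac{T_k}{t}.
\end{equation}

\subsection{Algebraic relations.}

The matrix-forest theorem (see \cite{CA}) states that
\begin{equation} \label{mft}
\det(zI - Q) = \sum_{k=1}^N F_k z^k,~~~~~\adj(zI - Q) = \sum_{k=1}^N F_k z^{k-1} \Pi_k,
\end{equation}
where $\adj$ is the adjugate matrix. Equating the coefficients in the identity $(zI - Q)\adj(zI - Q) = \det(zI - Q)I$, we get, as in \cite{CA},
\begin{equation} \label{rec}
Q\Pi_1 = 0,~~~~~\Pi_k - I = T_k Q \Pi_{k+1},~~~1 \leq k \leq N-1.
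\end{equation}
In particular, each $\Pi_k$ is a polynomial in $Q$, and
\begin{equation} \label{slow}
\|Q\Pi_k\| \leq 2/T_{k-1},~~~~~\|\Pi_k(I - \Pi_k)\| \leq 2T_k/T_{k-1},~~~1 \leq k \leq N.
\end{equation}
Since $zI - tQ = K_t^{-1}(I + (z-1)K_t)$, we can rewrite (\ref{mft}) as
\begin{equation} \label{poly}
\begin{split}
\sum_{k} w_k(t) z^k &= \det(I + (z-1)K_t), \\
\sum_{k} w_k(t) z^{k-1}\Pi_k &= K_t \adj(I + (z-1)K_t).
\end{split}
\end{equation}
Thus $K_t = \sum_k w_k(t)\Pi_k$, while, conversely, $w_k(t)$ and $w_k(t)\Pi_k$ are given by fixed polynomials in the entries of $K_t$.

Finally, Holtz \cite{H} proved Newton's inequalities for the characteristic polynomial of an $M$-matrix, singular or not. For the matrix $-Q$, they say that the sequence $F_k/\binom{N}{k}$ is log-concave. Hence so is $F_k$, that is,
\begin{equation} \label{order}
T_1 \geq T_2 \geq ... \geq T_{N-1}.
\end{equation}

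\section{Estimates that depend only on the number of states.} \label{estimates}

The first lemma bounds the speed at which the distribution of the chain can change at time $t$, however large the rates may be.

\begin{lemma} \label{speed}
For each $t > 0$, $\|QP_t\| \leq 18N/t$.
\end{lemma}
\proof Take a real function $f$ with $\|f\| \leq 1$, and put
\[
u_i(s) = (P_s f)(i),~~~~v_i(s) = u_i'(s),~~~~V(s) = \max_i v_i(s).
\]
Since $f$ can be replaced by $-f$, it is enough to show that $V(t) \leq 18N/t$. We may assume that $V(t) > 0$. Define
\[
h(s,a) = \max_i (v_i(s) + a u_i(s)) = \max_i \big(P_s(Qf + af)\big)(i),~~~a \in \mathbb{R}.
\]
This function is locally Lipschitz. It is non-increasing in $s$ because the matrices $P_s$ are stochastic. In particular, $V(s) = h(s,0)$ is continuous and non-increasing.

Let $W > 0$, and suppose that $W/2 \leq V(s) \leq W$ for $s \in [s_0,s_1]$. We claim that
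\begin{equation} \label{dyad}
s_1 - s_0 \leq 18N/W.
\end{equation}
Put $b = W/8$ and $J(s) = (2b)^{-1}\int_{-b}^b h(s,a)\,da$. The function $h(s,\cdot)$ is convex and $|h(s,a) - V(s)| \leq |a|$. Therefore, $V(s) \leq J(s) \leq V(s) + b/2$, and
\begin{equation} \label{drop}
J(s_0) - J(s_1) \leq W/2 + b/2 = 9W/16.
\end{equation}

For almost every $s \in [s_0,s_1]$, the derivative $\partial_s h(s,a)$ exists for almost every $a$. Fix such an $s$. Since $h(s,\cdot)$ is the maximum of $N$ affine functions, $[-b,b]$ splits into at most $N$ intervals, on each of which one index $i$ attains the maximum throughout. Consider one of these intervals, of length $\ell > 0$. On it, $v_i(s) + au_i(s) \geq V(s) - b$, and so
\[
v_i(s) \geq V(s) - 2b \geq W/4.
\]
For $a$ in this interval, the non-negative function $h(\cdot,a) - v_i - au_i$ vanishes at $s$. Hence
\[
\partial_s h(s,a) = v_i'(s) + a v_i(s)
\]
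whenever the derivative exists. The right hand side is thus an affine function of $a$ that is non-positive on the interval and has slope at least $W/4$. Its integral over the interval is at most $-(W/4)\ell^2/2$. The lengths of the intervals add up to $2b$, so the sum of their squares is at least $(2b)^2/N$. Consequently,
\[
\frac{1}{2b}\int_{-b}^b \partial_s h(s,a)\,da \leq -\frac{W}{8}\cdot\frac{2b}{N} = -\frac{W^2}{32N}.
\]
Integrating in $s$ and comparing with (\ref{drop}), we get (\ref{dyad}).

The intervals $\{s \in [0,t]: W/2 \leq V(s) \leq W\}$ with $W = 2^n V(t)$, $n \geq 1$, cover $[0,t]$. By (\ref{dyad}), $t \leq \sum_{n \geq 1} 18N/(2^n V(t)) = 18N/V(t)$.
\qed
\\

Next, we study the dependence of $P_t$ on the rates. We will need the following property of increasing families of convex functions. It is essential that the bound involves the square root of the variation of the curve.

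\begin{lemma} \label{convex}
Let $G(s,a)$ be a $C^1$ function on $[0,t] \times [-1,1]$ that is non-decreasing in $s$, convex in $a$, and satisfies $|\partial_a G| \leq 1$ and $G(t,a) - G(0,a) \leq 1$. Let $m: [0,t] \rightarrow [-1,1]$ be a $C^1$ function with $\int_0^t |m'(s)|\,ds \leq L$, where $L > 0$. Then
\[
\int_0^t (\partial_s G)(s,m(s))\,ds \leq 1 + \sqrt{8L}.
\]
\end{lemma}
\proof Let $g(s) = G(s,m(s))$ and $p(s) = (\partial_a G)(s,m(s))$. For $c \in \mathbb{R}$, let
\[
H_c(s) = \min_{|a| \leq 1}(G(s,a) - ca).
\]
The function $H_c$ is non-decreasing, and $H_c(t) - H_c(0) \leq 1$. Moreover,
\begin{equation} \label{supp}
H_c(s) \leq g(s) - cm(s),~~~{\rm with~equality~if}~c = p(s),
\end{equation}
where the equality follows from convexity.

Fix $\kappa > 0$. We partition $[0,t]$ starting from the right end. Let $s_0 = t$. If $s_n > 0$, put $c_n = p(s_n)$, and let $s_{n+1}$ be the largest $s < s_n$ with $|p(s) - c_n| = \kappa$, or zero if there is no such $s$. Since $p$ is uniformly continuous, zero is reached in finitely many steps. All the numbers $c_n$ belong to the set $(c_0 + \kappa\mathbb{Z}) \cap [-1,1]$, which has at most $1 + 2/\kappa$ elements. On $[s_{n+1},s_n]$, we have $|p - c_n| \leq \kappa$ and
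\[
(\partial_s G)(s,m(s)) = (g - c_n m)'(s) + (c_n - p(s))m'(s).
\]
By (\ref{supp}), the integral of this expression over $[s_{n+1},s_n]$ does not exceed
\[
H_{c_n}(s_n) - H_{c_n}(s_{n+1}) + \kappa\int_{s_{n+1}}^{s_n}|m'(s)|\,ds.
\]
For each $c$, the increments of $H_c$ over the intervals with $c_n = c$ add up to at most one. The sum over all $n$ is therefore at most $1 + 2/\kappa + \kappa L$. It remains to take $\kappa = \sqrt{2/L}$.
\qed
\\

We can now estimate the derivative of $P_t$ with respect to the logarithms of the rates out of one state.

\begin{lemma} \label{onerow}
Let $y \in S$. Let $B$ be a real matrix whose only non-zero row is row $y$, with $\sum_j B(y,j) = 0$ and $|B(y,j)| \leq q_{yj}$ for $j \neq y$. Then the matrix $D_t = \int_0^t P_s B P_{t-s}\,ds$ satisfies $\|D_t\| \leq 70\sqrt{N}$ for all $t > 0$.
\end{lemma}
\proof For a real function $u$ on $S$, let $\Gamma(u) = \sum_{j \neq y} q_{yj}|u(j) - u(y)|$. The function $Bu$ vanishes outside $y$, and $|(Bu)(y)| \leq \Gamma(u)$.

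First, let us show that, for real $f$,
\begin{equation} \label{smoothf}
\|D_t f\| \leq 1 + 12\sqrt{N}~~~~{\rm if}~~\|f\| \leq 1~~{\rm and}~~t\|Qf\| \leq 18N.
\end{equation}
The argument is modeled on Tanaka's formula for the local time of a martingale. Fix $i \in S$ and $\eta > 0$. Put $u_s = P_{t-s}f$, $m(s) = u_s(y)$, $\varphi(a) = \sqrt{a^2 + \eta^2}$, and
\[
G(s,a) = \sum_j P_s(i,j)\varphi(u_s(j) - a).
\]
The function $G$ is convex in $a$, $|\partial_a G| \leq 1$, and
\[
G(t,a) - G(0,a) \leq \mathrm{E}_i|f(X_t) - \mathrm{E}_i f(X_t)| \leq 1.
\]
By the forward and backward Kolmogorov equations, with $x_j = u_s(j) - a$,
\[
\partial_s G(s,a) = \sum_j P_s(i,j)\sum_{l \neq j} q_{jl}\big(\varphi(x_l) - \varphi(x_j) - \varphi'(x_j)(x_l - x_j)\big).
\]
Each term is non-negative since $\varphi$ is convex. For $a = m(s)$, we keep only the terms with $j = y$. Since then $x_y = 0$, while $\varphi'(0) = 0$ and $\varphi(x) - \varphi(0) \geq |x| - \eta$, we obtain
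\[
(\partial_s G)(s,m(s)) \geq P_s(i,y)\Gamma(u_s) - \eta\sum_{l \neq y} q_{yl}.
\]
Also, $|m'(s)| \leq \|Qf\|$, so Lemma~\ref{convex} applies with $L = 18N$. Letting $\eta \downarrow 0$, we get
\[
|(D_t f)(i)| \leq \int_0^t P_s(i,y)\Gamma(u_s)\,ds \leq 1 + 12\sqrt{N},
\]
which is (\ref{smoothf}).

Second, for each $r > 0$,
\begin{equation} \label{kbk}
\|rK_r B K_r\| \leq 4.
\end{equation}
Indeed, let $f$ be real, $\|f\| \leq 1$, $u = K_r f$, and $v = |u - u(y)|$. Then $0 \leq v \leq 2$ and $(Qv)(y) = \Gamma(u)$. By the convexity of the absolute value and (\ref{qk}), $rQv \geq -r|Qu| \geq -2$ at every state. Hence $r|Bu| \leq rQv + 2$ on $S$. Applying $K_r$, we get $rK_r|Bu| \leq K_r v - v + 2 \leq 4$, which gives (\ref{kbk}).

Now take $r = t/(9N)$ and write $K = K_r$. By Lemma~\ref{speed} and (\ref{qk}), the bound (\ref{smoothf}) applies to $P_t f$ and to $Kf$ whenever $\|f\| \leq 1$. Thus
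\[
\|D_t P_t\| \leq 1 + 12\sqrt{N},~~~~~\|D_t K\| \leq 1 + 12\sqrt{N}.
\]
Integrating the derivative of $P_s B P_{t-s}$ in $s$, we see that $QD_t - D_t Q = P_t B - BP_t$. Multiply this by $rK$ on the left and by $K$ on the right. Since $rQK = K - I$,
\[
KD_t - D_t K = P_t(rKBK) - (rKBK)P_t,
\]
and so $\|KD_t\| \leq 9 + 12\sqrt{N}$ by (\ref{kbk}). By Lemma~\ref{speed}, $\|P_t(I - rQ)\| \leq 3$. Finally,
\[
D_{2t} = D_t P_t + P_t D_t = D_t P_t + P_t(I - rQ)KD_t.
\]
Therefore, $\|D_{2t}\| \leq 28 + 48\sqrt{N} \leq 70\sqrt{N}$, where $t > 0$ is arbitrary.
\qed

\section{Metastable distributions for arbitrary families.} \label{meta}

\subsection{Formulation of the results.}

The first theorem, which is our main result, describes the chain between the critical times.

\begin{theorem} \label{main}
For each $1 \leq k \leq N$ and $t > 0$,
\begin{equation} \label{mainest}
\|P_t - \Pi_k\| \leq \frac{3t}{T_{k-1}} + 6\exp\Big(-\frac{t}{50NT_k}\Big),
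\end{equation}
where the first term is zero for $k = 1$ and the second is zero for $k = N$. In particular, let the rates, $N$, and $k$ depend on $\varepsilon$ in any way. If $NT_k(\varepsilon) \ll t(\varepsilon) \ll T_{k-1}(\varepsilon)$, then
\[
\lim_{\varepsilon \downarrow 0}\, \max_i \sum_j \big|\mathrm{P}_i(X^\varepsilon_{t(\varepsilon)} = j) - \Pi^\varepsilon_k(i,j)\big| = 0.
\]
\end{theorem}

Thus the metastable distribution for the initial state $i$ is the distribution of the root reached from $i$ in a random forest with $k$ roots, chosen with probability proportional to its weight.

The next theorem places no restrictions on $t$. It compares two chains on $S$; the objects associated with the second one are marked by a tilde. Recall that $K_t = \sum_k w_k(t)\Pi_k$.

\begin{theorem} \label{stab}
(a) There is an absolute constant $C$ such that, for each $t > 0$,
\[
\|P_t - \widetilde{P}_t\| \leq CN^2\|K_t - \widetilde{K}_t\|.
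\]
(b) Suppose that $e^{-\delta_i}q_{ij} \leq \widetilde{q}_{ij} \leq e^{\delta_i}q_{ij}$ for all $i \neq j$, where $0 \leq \delta_i \leq \delta$. Then
\[
\sup_{t \geq 0}\|P_t - \widetilde{P}_t\| \leq 70\sqrt{N}\sum_{i \in S}\delta_i \leq 70N^{3/2}\delta.
\]
\end{theorem}

Now let $N$ be fixed. We will say that the family has a {\it complete metastable description} if there are time scales $\theta_1(\varepsilon) \ll ... \ll \theta_p(\varepsilon)$ such that $P^\varepsilon_{t(\varepsilon)}$ converges whenever each of the ratios $t(\varepsilon)/\theta_r(\varepsilon)$ has a limit in $[0,\infty]$. This covers both the intermediate time scales of \cite{FK} and the critical time scales of \cite{BGL}.

\begin{theorem} \label{fixed}
Suppose that $N$ does not depend on $\varepsilon$.

(a) Given a time scale $t(\varepsilon)$, the matrices $P^\varepsilon_{ct(\varepsilon)}$ converge for every $c > 0$ if and only if the limit $K = \lim_{\varepsilon \downarrow 0}\sum_k w^\varepsilon_k(t(\varepsilon))\Pi^\varepsilon_k$ exists. In this case,
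\begin{equation} \label{limit}
\lim_{\varepsilon \downarrow 0} P^\varepsilon_{ct(\varepsilon)} = \frac{1}{2\pi\ii}\oint_\gamma e^{c(1 - 1/z)}(zI - K)^{-1}dz,
\end{equation}
where $\gamma$ consists of small circles around the non-zero eigenvalues of $K$.

(b) The limit in (\ref{limit}) is independent of $c$ if and only if $T_k(\varepsilon) \ll t(\varepsilon) \ll T_{k-1}(\varepsilon)$ for some $k$. It is then equal to $\lim_{\varepsilon \downarrow 0}\Pi^\varepsilon_k$.

(c) The family has a complete metastable description if and only if the following limits exist:
\begin{equation} \label{cond}
\lim_{\varepsilon \downarrow 0}\Pi^\varepsilon_k,~~1 \leq k \leq N-1;~~~~~\lim_{\varepsilon \downarrow 0}\frac{T_{k+1}(\varepsilon)}{T_k(\varepsilon)},~~1 \leq k \leq N-2.
\end{equation}
The scales $\theta_r$ can then be chosen among $T_1,...,T_{N-1}$.
\end{theorem}

\subsection{Proofs of the estimates.}

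\noindent
{\it Proof of Theorem~\ref{main}.} Write $\Pi = \Pi_k$ and
\[
P_t - \Pi = (P_t - I)\Pi + P_t(I - \Pi).
\]
The first term is equal to $\int_0^t P_s Q\Pi\,ds$. By (\ref{slow}), its norm is at most $2t/T_{k-1}$. The second term vanishes if $k = N$, so assume that $k < N$. Let $s = 50NT_k$. By (\ref{rec}) and Lemma~\ref{speed},
\[
\|P_s(I - \Pi)\| = T_k\|QP_s\Pi_{k+1}\| \leq 18/50 < e^{-1}.
\]
Let $a_n = \|P_{ns}(I - \Pi)\|$. Since all the matrices commute,
\[
P_{(n+1)s}(I - \Pi) = P_{ns}(I - \Pi)P_s(I - \Pi) + P_{(n+1)s}\Pi(I - \Pi).
\]
By (\ref{slow}), $a_{n+1} \leq e^{-1}a_n + 2T_k/T_{k-1}$. Since $a_0 \leq 2$, it follows that $a_n \leq 2e^{-n} + 2nT_k/T_{k-1}$. Taking $n$ to be the integer part of $t/s$, we obtain
\begin{equation} \label{fast}
\|P_t(I - \Pi)\| \leq a_n \leq 6e^{-t/s} + t/T_{k-1},
\end{equation}
and (\ref{mainest}) follows.
\qed
\\
\\
{\it Proof of Theorem~\ref{stab}.} (a) Let $K = K_t$, $P = P_{t/3}$, and similarly for the second chain. Put $\Delta = P - \widetilde{P}$ and $d = \|K - \widetilde{K}\|$. We start with the identity used in the proof of the Trotter--Kato theorem (Chapter IX of \cite{Ka}). Since $K - \widetilde{K} = t\widetilde{K}(Q - \widetilde{Q})K$, Duhamel's formula gives
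\[
\widetilde{K}\Delta K = \frac{1}{t}\int_0^{t/3}\widetilde{P}_{t/3 - s}(K - \widetilde{K})P_s\,ds.
\]
Thus $\|\widetilde{K}\Delta K\| \leq d/3$. Using $PK = KP$ and $\widetilde{P}\widetilde{K} = \widetilde{K}\widetilde{P}$, we also have
\[
\begin{split}
\Delta K^2 &= \widetilde{K}\Delta K + (K - \widetilde{K})PK - \widetilde{P}(K - \widetilde{K})K, \\
\widetilde{K}^2\Delta &= \widetilde{K}\Delta K - \widetilde{K}(K - \widetilde{K})P + \widetilde{K}\widetilde{P}(K - \widetilde{K}),
\end{split}
\]
so each of these two matrices has norm at most $7d/3$. By Lemma~\ref{speed}, the matrices $A = (I - tQ)P$ and $\widetilde{A} = (I - t\widetilde{Q})\widetilde{P}$ have norm at most $1 + 54N \leq 55N$. Since
\[
P_t - \widetilde{P}_t = \Delta P^2 + \widetilde{P}\Delta P + \widetilde{P}^2\Delta = (\Delta K^2)A^2 + \widetilde{A}(\widetilde{K}\Delta K)A + \widetilde{A}^2(\widetilde{K}^2\Delta),
\]
the statement holds with $C = 5 \cdot 55^2$.

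(b) For $0 \leq \alpha \leq 1$, let $Q^\alpha$ be the generator with the rates $q^\alpha_{ij} = q_{ij}(\widetilde{q}_{ij}/q_{ij})^\alpha$, where $q^\alpha_{ij} = 0$ if $q_{ij} = 0$. Then $|dq^\alpha_{ij}/d\alpha| \leq \delta_i q^\alpha_{ij}$. Hence $dQ^\alpha/d\alpha = \sum_y \delta_y B^\alpha_y$, where $B^\alpha_y$ satisfies the assumptions of Lemma~\ref{onerow} for the generator $Q^\alpha$ and the state $y$. Therefore,
\[
\Big\|\frac{d}{d\alpha}e^{tQ^\alpha}\Big\| = \Big\|\int_0^t e^{sQ^\alpha}\frac{dQ^\alpha}{d\alpha}e^{(t-s)Q^\alpha}ds\Big\| \leq 70\sqrt{N}\sum_{y \in S}\delta_y.
\]
Integration in $\alpha$ completes the proof.
\qed

\subsection{Proof of the criterion for a fixed state space.}

\noindent
{\it Proof of Theorem~\ref{fixed}.} (a) Write $t = t(\varepsilon)$ and $K^\varepsilon = K^\varepsilon_{t}$. If $P^\varepsilon_{ct}$ converges for every $c$, then $K^\varepsilon$ converges by (\ref{defk}) and the dominated convergence theorem.

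Conversely, let $K^\varepsilon \rightarrow K$. Let $R^\varepsilon$ and $R$ be the spectral projections of $K^\varepsilon$ and $K$ that correspond to the eigenvalues inside $\gamma$. Then $R^\varepsilon \rightarrow R$. Since $tQ^\varepsilon = I - (K^\varepsilon)^{-1}$, the matrix $P^\varepsilon_{ct}R^\varepsilon$ is given by the integral in (\ref{limit}) with $K^\varepsilon$ in place of $K$. It therefore tends to the right hand side of (\ref{limit}). The remaining part is
\[
P^\varepsilon_{ct}(I - R^\varepsilon) = \big((I - tQ^\varepsilon)P^\varepsilon_{ct/N}\big)^N \cdot (K^\varepsilon)^N(I - R^\varepsilon).
\]
By Lemma~\ref{speed}, the norm of the first factor is at most $(1 + 18N^2/c)^N$. The second factor tends to $K^N(I - R)$, which is zero since $K$ is nilpotent on the range of $I - R$.

(b) The matrix in (\ref{limit}) multiplies an eigenvector of $K$ with eigenvalue $z \neq 0$ by $e^{c(1 - 1/z)}$. If this does not depend on $c$, then $z = 1$. In that case, all the eigenvalues of $K$ are equal to zero or one, and (\ref{poly}) shows that $w^\varepsilon_k(t) \rightarrow 1$ for some $k$. By (\ref{weights}), $T_k \ll t \ll T_{k-1}$. The converse and the value of the limit follow from Theorem~\ref{main}.

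(c) Suppose that the limits (\ref{cond}) exist. Then all the ratios $T_k/T_l$, $1 \leq k,l < N$, have limits in $[0,\infty]$. Choose the scales $\theta_r$ by taking one $T_k$ of each order of magnitude. If all the ratios $t/\theta_r$ have limits, then so do all the ratios $T_k/t$. By (\ref{order}), there is $l$ such that $\lim T_k/t \geq 1$ for $k < l$ and $\lim T_k/t < 1$ for $k \geq l$. By (\ref{weights}), each ratio $w^\varepsilon_k(t)/w^\varepsilon_l(t)$ has a finite limit. Hence the weights converge, and (a) applies.

Conversely, suppose that the family has a complete metastable description, and let $\theta$ be one of the scales $\theta_r$. By (a) and (\ref{poly}), the limits $\bar{w}_k = \lim w^\varepsilon_k(\theta)$ exist. Let us check that $T_k/\theta$ has a limit in $[0,\infty]$ for $1 \leq k < N$. If $\bar{w}_k > 0$, this follows from (\ref{weights}). If $\bar{w}_k = 0$, take $l$ with $\bar{w}_l > 0$. By (\ref{weights}) and (\ref{order}),
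\[
\Big(\frac{T_k}{\theta}\Big)^{k-l} \leq \frac{w^\varepsilon_k(\theta)}{w^\varepsilon_l(\theta)} \rightarrow 0.
\]
So $T_k/\theta$ tends to zero if $k > l$ and to infinity if $k < l$.

It now follows from the definition that $P^\varepsilon_{cT_k}$ converges for each $c > 0$ and $1 \leq k < N$. By (a) and (\ref{poly}), $w^\varepsilon_l(T_k)$ and $w^\varepsilon_l(T_k)\Pi^\varepsilon_l$ converge for all $l$. By (\ref{weights}) and (\ref{order}), $w^\varepsilon_k(T_k) = w^\varepsilon_{k+1}(T_k)$ is the largest of the weights, and so it is at least $1/N$. Therefore, $\Pi^\varepsilon_k$ converges. If $k \leq N-2$, so does $T_{k+1}/T_k = w^\varepsilon_{k+2}(T_k)/w^\varepsilon_{k+1}(T_k)$.
\qed

\section{Optimality of the dependence on $N$.} \label{opt}

Theorems~\ref{main} and \ref{stab} give a vanishing error under the conditions $NT_k \ll t \ll T_{k-1}$, $\|K_t - \widetilde{K}_t\| \ll N^{-2}$, and $\delta \ll N^{-3/2}$, respectively. Here we show that the dependence on $N$ cannot be weakened in any of them.

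\begin{theorem} \label{sharp}
Let $0 < \beta < 1$.

(a) For each $N \geq 2$, there is a chain such that $\|P_t - \Pi_1\| \geq \exp(-\pi^2 t/(NT_1))$ for all $t$.

(b) There is a sequence of pairs of chains and times $t$, with $N \rightarrow \infty$, such that $\|K_t - \widetilde{K}_t\| \leq 2\beta N^{-2}$ and $\liminf\|P_t - \widetilde{P}_t\| > 0$.

(c) There is a sequence of pairs of chains and times $t$, with $N \rightarrow \infty$, such that the assumption of Theorem~\ref{stab}(b) holds with $\delta = 6\beta N^{-3/2}$ and $\liminf\|P_t - \widetilde{P}_t\| > 0$.
\end{theorem}
\proof (a) Let the chain move around a cycle of length $N$ in one direction, with unit rates. The forests of non-zero weight are the proper subsets of the set of arrows of the cycle. So $F_k = \binom{N}{k}$ and $T_1 = (N-1)/2$. The function $f(j) = e^{2\pi\ii j/N}$ satisfies $\Pi_1 f = 0$ and $Qf = zf$, where $z = e^{2\pi\ii/N} - 1$. Therefore,
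\[
\|P_t - \Pi_1\| \geq |e^{tz}| \geq e^{-2\pi^2 t/N^2} \geq e^{-\pi^2 t/(NT_1)}.
\]

(b) For the same chain, let $\widetilde{Q} = (1 + \beta/N)Q$, $t = N^2$, and $s = t + \beta N$. Then $\widetilde{K}_t = K_s$ and $\widetilde{P}_t = P_s$. By (\ref{rec}),
\[
K_t - K_s = (t - s)QK_t K_s(I - \Pi_1) = (s - t)T_1(QK_t)(QK_s)\Pi_2.
\]
By (\ref{qk}), the norm of this matrix is at most $2\beta N^{-2}$. On the other hand,
\[
\|P_t - P_s\| \geq |e^{tz}|\,|1 - e^{\beta Nz}| \rightarrow 2e^{-2\pi^2}\sin(\pi\beta) > 0.
\]

(c) We first construct a cycle whose sensitivity to one of its rates is of order $\sqrt{n}$. We then realize this rate as a product of $n$ factors.

Consider the cycle $0 \rightarrow 1 \rightarrow ... \rightarrow n \rightarrow 0$ in which the last arrow has rate $1/b$, $b = \sqrt{n} + \sigma$, and the other arrows have rate one. The parameter $\sigma$ takes the values $0$ and $\beta$. Denote the transition matrices by $P^\sigma_t$. The function $j \mapsto (1+z)^j$ is an eigenfunction of the generator, with eigenvalue $z$, provided that $(1+z)^n(1+bz) = 1$. For $z = \zeta/n$, this holds if
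\[
n\ln(1 + \zeta/n) + \ln(1 + b\zeta/n) = 2\pi\ii.
\]
Uniformly for bounded $\zeta$, the left hand side is equal to
\[
(1 + n^{-1/2} + \sigma/n)\zeta - \zeta^2/n + O(n^{-3/2}).
\]
By Rouch\'e's theorem, there is a solution $\zeta_\sigma$ that tends to $2\pi\ii$ as $n \rightarrow \infty$. The same expansion then gives
\[
n\zeta_\sigma = \frac{2\pi\ii n}{1 + n^{-1/2}} - 2\pi\ii\sigma - 4\pi^2 + o(1).
\]
Both eigenfunctions $f_\sigma(j) = (1 + \zeta_\sigma/n)^j$ are equal to $e^{2\pi\ii j/n} + o(1)$, uniformly in $j$. For $t = n^2$, we have $(P^\sigma_t f_\sigma)(0) = e^{n\zeta_\sigma}$, and so
\begin{equation} \label{cyc}
\|P^0_t - P^\beta_t\| \geq \frac{|e^{n\zeta_0} - e^{n\zeta_\beta}| - \|f_0 - f_\beta\|}{\|f_0\|} \rightarrow 2e^{-4\pi^2}\sin(\pi\beta) > 0.
\end{equation}

Now remove the arrow $n \rightarrow 0$ and add new states $1',...,n'$, so that $N = 2n+1$. Let the rate from $n$ to $1'$ be $2^n/\sqrt{n}$. From $j'$, let the chain go to $(j+1)'$ at rate $\Lambda p$ and return to $n$ at rate $\Lambda(1-p)$. Here $(n+1)'$ stands for the state $0$, $\Lambda > 0$, and
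\[
p = \tfrac{1}{2}(1 + \sigma/\sqrt{n})^{-1/n}.
\]
The logarithms of the rates for $\sigma = 0$ and $\sigma = \beta$ differ by at most $\beta n^{-3/2} \leq 6\beta N^{-3/2}$, whatever the value of $\Lambda$.

An excursion from $n$ into the new states ends at $0$ with probability $p^n$. The total time spent at $n$ before reaching $0$ is therefore exponential with parameter $(2p)^n/\sqrt{n} = 1/b$. Thus, after deleting the time spent in the new states, we recover exactly the cyclic chain considered above. The deleted time intervals scale as $1/\Lambda$, and almost surely the cyclic chain does not jump at the moment $t$. Hence, for fixed $n$ and $t$, the transition probabilities between the states $0,...,n$ tend to the entries of $P^\sigma_t$ as $\Lambda \rightarrow \infty$. Choosing $\Lambda = \Lambda(n)$ sufficiently large and using (\ref{cyc}), we obtain (c).
\qed

\section{Remarks and generalizations.} \label{gene}

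{\bf (A)} Complete asymptotic regularity implies (\ref{cond}). Indeed, the non-zero entries of $\Pi_k$ and the quantities $T_{k+1}/T_k = F_k F_{k+2}/F_{k+1}^2$ are ratios of sums of products of equally many rates. If the ratio of each term of the numerator to each term of the denominator has a limit in $[0,\infty]$, then so does the ratio of the sums (Lemma 5.1 of \cite{FK}). The limits are finite since these quantities do not exceed one.

Moreover, neither the assumption on $t(\varepsilon)$ in Theorem 4.2 of \cite{FK} nor the limit constructed there changes when $t(\varepsilon)$ is multiplied by a constant. By Theorem~\ref{fixed}(b), each such time scale is covered by Theorem~\ref{main}. The recursively defined metastable distributions of \cite{FK} are thus the rows of the matrices $\lim\Pi^\varepsilon_k$.

Condition (\ref{cond}) is strictly weaker than complete asymptotic regularity. Let $N = 3$, $q_{12} = q_{21} = 1$, $q_{31} = q_{32} = \varepsilon$, and
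\[
q_{13} = \varepsilon(2 + \sin(1/\varepsilon)),~~~~q_{23} = \varepsilon(2 - \sin(1/\varepsilon)).
\]
Even the ratio $q_{13}/q_{23}$ has no limit. However, $F_1 \sim 8\varepsilon$ and $F_2 \rightarrow 2$, so $T_2/T_1 \rightarrow 0$. The matrix $\Pi_2 = I + Q/F_2$ converges, and the rows of $\Pi_1$ tend to $(1/4,1/4,1/2)$.
\\
\\
{\bf (B)} Irreducibility was not used in Section~\ref{estimates} or in the proof of Theorem~\ref{stab}. For a reducible chain, let $k_0$ be the smallest $k$ with $F_k > 0$, and put $T_{k_0 - 1} = \infty$. Then (\ref{mft}), with the sums taken over $k \geq k_0$, gives $Q\Pi_{k_0} = 0$. Theorem~\ref{main} holds for $k \geq k_0$ with the same proof.
\\
\\
{\bf (C)} For a given initial state $i$, some of the critical times may be irrelevant. Let $k \leq l$ and write $P_t - \Pi_k = \Pi_k(P_t - I) + (I - \Pi_l)P_t + (\Pi_l - \Pi_k)P_t$. By (\ref{rec}), (\ref{slow}), and Lemma~\ref{speed},
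\[
\sum_j|P_t(i,j) - \Pi_k(i,j)| \leq \frac{2t}{T_{k-1}} + \frac{18NT_l}{t} + \sum_j|\Pi_l(i,j) - \Pi_k(i,j)|.
\]
So, if the $i$-th rows of $\Pi_k$ and $\Pi_l$ are close, one metastable distribution serves in the whole range $NT_l \ll t \ll T_{k-1}$.
\\
\\
{\bf (D)} Theorem~\ref{main} extends to discrete time under the assumption used for this purpose in \cite{FK}. Let $M$ be a stochastic matrix with $M(i,i) \geq c$ for all $i$, where $0 < c < 1$. Define $P_t$, $T_k$, and $\Pi_k$ using the generator $Q = M - I$. Then
\begin{equation} \label{discr}
\|M^n - \Pi_k\| \leq C(c)\Big(\frac{n}{T_{k-1}} + \exp\Big(-\frac{cn}{100NT_k}\Big)\Big),~~~n \geq 1.
\end{equation}
To prove this, write $M = cI + (1-c)A$, where $A$ is stochastic. Let $\kappa = c(1-c)/2$ and $\psi(z) = (c + (1-c)z)e^{-\kappa(z-1)}$, so that $M^n = \psi(A)^n P_{cn/2}$. Let $\psi(z)^n = \sum_l a_l z^l$ and $\mu = \psi'(1)$. For $z = e^{\ii\xi}$, $|\xi| \leq \pi$, we have $|\psi(z)| \leq e^{-\kappa(1 - \cos\xi)}$ and $z\psi'(z) - \mu\psi(z) = O(|\xi|)$. Parseval's identity, applied to $\psi^n$ and to $n\psi^{n-1}(z\psi' - \mu\psi)$, gives
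\[
\sum_l a_l^2 = O(n^{-1/2}),~~~~~\sum_l (l - n\mu)^2 a_l^2 = O(n^{1/2}),
\]
with constants depending only on $c$. Since $\sum_l (n + (l - n\mu)^2)^{-1} = O(n^{-1/2})$, the Cauchy--Schwarz inequality shows that $\|\psi(A)^n\| \leq \sum_l |a_l| = O(1)$. Now (\ref{discr}) follows from
\[
M^n - \Pi_k = \sum_{l=0}^{n-1}M^l Q\Pi_k + \psi(A)^n P_{cn/2}(I - \Pi_k)
\]
together with (\ref{slow}) and (\ref{fast}).

\begin{thebibliography}{99}

\bibitem{ACGM} L. Avena, F. Castell, A. Gaudilli\`ere, C. M\'elot, {\it Approximate and exact solutions of intertwining equations through random spanning forests}, arXiv:1702.05992.

\bibitem{AG} L. Avena, A. Gaudilli\`ere, {\it Random spanning forests, Markov matrix spectra and well distributed points}, arXiv:1310.1723.

\bibitem{BGL} L. Bertini, D. Gabrielli, C. Landim, {\it Metastable $\Gamma$-expansion of finite state Markov chains level two large deviations rate functions}, Ann. Appl. Probab. 34 (2024); arXiv:2207.02588.

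\bibitem{BL} V. Betz, S. Le Roux, {\it Multi-scale metastable dynamics and the asymptotic stationary distribution of perturbed Markov chains}, Stochastic Process. Appl. 126 (2016); arXiv:1412.6979.

\bibitem{CA} P. Chebotarev, R. Agaev, {\it Forest matrices around the Laplacian matrix}, Linear Algebra Appl. 356 (2002), 253--274.

\bibitem{DD} N. Dmitriev, E. Dynkin, {\it On characteristic roots of stochastic matrices}, Izv. Akad. Nauk SSSR Ser. Mat. 10 (1946), 167--184.

\bibitem{F} M. Freidlin, {\it Sublimiting distributions and stabilization of solutions of parabolic equations with a small parameter}, Soviet Math. Dokl. 18 (1977).

\bibitem{FK} M. Freidlin, L. Koralov, {\it Metastable distributions of Markov chains with rare transitions}, J. Stat. Phys. 167 (2017). Statements are numbered as in the arXiv version of July 2016.

\bibitem{FW} M. Freidlin, A. Wentzell, {\it Random Perturbations of Dynamical Systems}, 3rd edition, Springer, 2012.

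\bibitem{H} O. Holtz, {\it $M$-matrices satisfy Newton's inequalities}, Proc. Amer. Math. Soc. 133 (2005), 711--717.

\bibitem{J} D. Jerison, {\it General mixing time bounds for finite Markov chains via the absolute spectral gap}, arXiv:1310.8021.

\bibitem{Ka} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd edition, Springer, 1976.

\bibitem{KI} L. Koralov, I. Mohammed Imtiyas, {\it Metastable distributions of semi-Markov processes}, arXiv:2411.04795.

\bibitem{LMS} C. Landim, D. Marcondes, I. Seo, {\it A resolvent approach to metastability}, J. Eur. Math. Soc. 27 (2025).

\bibitem{LX} C. Landim, T. Xu, {\it Metastability of finite state Markov chains: a recursive procedure to identify slow variables for model reduction}, ALEA Lat. Am. J. Probab. Math. Stat. 13 (2016), 725--751.

\bibitem{M} A. Mitrophanov, {\it Stability and exponential convergence of continuous-time Markov chains}, J. Appl. Probab. 40 (2003), 970--979.

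\bibitem{OC} C. O'Cinneide, {\it Entrywise perturbation theory and error analysis for Markov chains}, Numer. Math. 65 (1993), 109--120.

\bibitem{W} A. Wentzell, {\it On the asymptotics of eigenvalues of matrices with elements of order $\exp\{-V_{ij}/(2\varepsilon^2)\}$}, Soviet Math. Dokl. 13 (1972), 65--68.

\bibitem{XY} J. Xue, Q. Ye, {\it Entrywise relative perturbation bounds for exponentials of essentially non-negative matrices}, Numer. Math. 110 (2008), 393--403.

\end{thebibliography}

\end{document}
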